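# Horocyclic invariance of Ruelle resonant states: the exact range and a converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** For contact Anosov flows in dimension three, Faure and Guillarmou proved that resonant states with $\operatorname{Re}\lambda>-\mu_{\min}$ are killed by the unstable horocyclic derivative. We replace $-\mu_{\min}$ by a topological pressure, which is strictly smaller for every non-algebraic flow. The new half-plane contains exactly those resonances whose states have order less than one. We also prove a converse: invariant distributions of order less than one are limits of finite sums of these states. Finally, without any pinching assumption, the horocycle flow has infinitely many independent invariant distributions in $H^{-1}$. They are generated by resonant states attached to the zeros of the Ruelle zeta function in the right half-plane.

## 1. Introduction

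### Setting

Let $M$ be a closed connected 3-manifold with a smooth contact form $\alpha$. Assume that the flow $\varphi_t$ of the Reeb field $X$ is Anosov and that $E_u$, hence also $E_s$, is orientable. Pairings $\langle\cdot,\cdot\rangle$ are bilinear. Pairings, transposes $A^*$ and divergences refer to $dm=\alpha\wedge d\alpha$. Write $C^{k-}=\bigcap_{\gamma<k}C^\gamma$.

Let $U$ be a section of $E_u$, normalised by $\omega(U)=1$ for some smooth one-form $\omega$. Then
$$[X,U]=-rU,\qquad r=(\mathcal L_X\omega)(U),$$
and $U,r\in C^{2-}$ by [HK]. These are $U_-$ and $r_-$ in [FG]. Let $\mu_{\min}$ and $\mu_{\max}$ be the extreme values of $\int r\,d\nu$ over invariant probability measures. Let $\Pr$ denote topological pressure, so that $\Pr(-r)=0$.

For a real potential $V\in C^{2-}$, put
$$P=-X+V,\qquad R(\lambda)=(P-\lambda)^{-1},\qquad p_s=\Pr\big(V-(1+s)r\big).$$
The function $s\mapsto p_s$ is continuous and strictly decreasing. The space $\mathrm{Res}_V(\lambda)$ of generalized resonant states is the range of the residue at $\lambda$ of the meromorphic continuation of $R:C^\infty\to\mathcal D'$.

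The horocyclic derivative is $D=U+a_V$, where $a_V$ is the continuous solution of $(X+r)a_V=-UV$. For $V=0$ it is $U$. For $V=r$ it is $U+\operatorname{div}U=-U^*$.

For $0<s<1$, let $\mathcal E_s\subset\mathcal D'$ be the dual of the closure of $C^\infty$ in $C^s$. A distribution has *order less than one* if it lies in some $\mathcal E_s$. This includes all of $H^{-s}$ for $s<1$. Such a distribution can be paired with every $C^{1-}$ function. Since $a_V$ and $\operatorname{div}U$ are $C^{1-}$ (Lemma 2.2), we can define, as in [FG],
$$\langle Du,f\rangle=\langle u,D^*f\rangle,\qquad D^*=-U-\operatorname{div}U+a_V .$$

### Previous results

In constant curvature, Flaminio–Forni [FF] classified the horocycle-invariant distributions, and Dyatlov–Faure–Guillarmou [DFG] described the resonant states.

In variable curvature, the best invariance theorem I know is that of Faure–Guillarmou [FG]. For $V=0$, it gives $Uu=0$ when $\operatorname{Re}\lambda>-\mu_{\min}$. For general $V$, it gives $Du=0$ when $a_V\in C^{s-}$, $s<1$, and $\operatorname{Re}\lambda>\Pr(V-r)-s\mu_{\min}$. Using the band theorem of Faure–Tsujii [FT1], they obtain infinitely many invariant states when $\mu_{\max}<2\mu_{\min}$.

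Cekić–Guillarmou [CG] use this invariance in the same half-plane $\operatorname{Re}\lambda>-\mu_{\min}$. Cekić–Paternain [CP] prove a version for resonant one-forms at zero of dissipative flows. Adam–Baladi [AB] expand horocycle averages in finitely many resonant states under a bunching assumption. Without pinching, infinitely many resonances are known in sufficiently wide strips [JZ], and infinitely many zeros are known for the semiclassical zeta function, which corresponds to $V=r/2$ [FT2].

### New results

**Theorem 1 (exact range).** Let $V\in C^{2-}$ be real.

(a) For $0<s<1$, the resolvent $R(\lambda):C^1\to\mathcal E_s$ continues meromorphically to $\operatorname{Re}\lambda>p_s$, with poles of finite rank. If
$$\operatorname{Re}\lambda>\Pr(V-2r),$$
then every $u\in\mathrm{Res}_V(\lambda)$ has order less than one and satisfies $Du=0$.

(b) Let $V$ be smooth, $\lambda\in\mathbb C$, and $0\ne u\in\mathrm{Res}_V(\lambda)$. If $u\in\mathcal E_s$, then $\operatorname{Re}\lambda\ge p_s$. Hence $u$ has order less than one if and only if $\operatorname{Re}\lambda>\Pr(V-2r)$.

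(c) We have $\Pr(V-2r)\le\Pr(V-r)-\mu_{\min}$. The inequality is strict unless the flow is, up to finite covers, conjugate to a geodesic flow of constant curvature.

Thus the threshold $-\mu_{\min}$ for $V=0$ becomes $\Pr(-2r)$. The threshold $h_{\rm top}-\mu_{\min}$ for $V=r$ becomes $0$.

The case $V=r$ concerns invariant distributions in the sense of Flaminio–Forni, that is, obstructions to solving $Uf=g$. Set
$$\mathcal I=\{u\in H^{-1}:\langle u,Uf\rangle=0\ \text{for all }f\in C^\infty\},\qquad \zeta(\lambda)=\prod_\gamma(1-e^{-\lambda\ell_\gamma}),$$
where $\gamma$ runs over primitive closed orbits, with periods $\ell_\gamma$.

**Theorem 2 (converse).**

(A) A distribution $u$ of order less than one satisfies $Uu=0$ if and only if it is a norm limit, in some $\mathcal E_s$, of finite sums of generalized resonant states of $-X$ with $\operatorname{Re}\lambda>\Pr(-2r)$.

(B) The space $\mathcal I$ is the closure in $H^{-1}$ of $\bigoplus_{\operatorname{Re}\lambda>0}\mathrm{Res}_r(\lambda)$. For $\operatorname{Re}\lambda>0$, the dimension of $\mathrm{Res}_r(\lambda)$ is the order of vanishing of $\zeta$ at $\lambda$.

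By duality, $g\in H^1$ is an $H^1$-limit of coboundaries $Uf$, with $f$ smooth, if and only if all the states in (B) annihilate it.

**Theorem 3 (existence without pinching).** The space $\mathcal I$ is infinite-dimensional. Consequently $\zeta$ has infinitely many zeros in $\operatorname{Re}\lambda>0$.

These theorems apply to the geodesic flow of every closed oriented negatively curved surface. Theorem 1(b) shows optimality within the distributions of order less than one, which is the domain dictated by the $C^{1-}$ coefficients of $D^*$. It makes no claim about other definitions of $Du$. Theorem 3 concerns $V=r$, and I do not claim its analogue for $V=0$ without pinching.

**Sources of the methods.** The intertwining identity (4) is from [FG]. The norms in §3 are modelled on those of Gouëzel–Liverani [GL]. Pressure bounds for essential spectra of hyperbolic maps appear in [BT]. Section 5 combines the finite-rank reduction of [DZ1, JZ] with a classical Phragmén–Lindelöf approach to completeness. Section 6 uses a commutator identity in the spirit of Guillemin–Kazhdan [GK].

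## 2. Preliminaries

Fix a Riemannian metric. Let $S$ be a section of $E_s$ normalised like $U$. Let $\eta_y$ be its flow and $j_y$ the Jacobian of $\eta_y$. Then $S$ and $\eta_y$ are $C^{2-}$, while $j_y(x)$ is $C^{1-}$ in $x$ and $C^1$ in $y$.

The orbits of $U$ and $S$ are smooth curves, depending continuously on the initial point in the $C^\infty$ topology ([LMM]; see [FG, Lemma 2.2]). In particular, $U^kr$ and $U^kf$ are continuous for all $k$ and all smooth $f$.

Put $Z=S/d\alpha(U,S)$. For a function $F$, write $F_t=\int_0^tF\circ\varphi_{-\tau}\,d\tau$, and set
$$J_t=e^{r_t},\qquad L_th=e^{tP}h=e^{V_t}\,h\circ\varphi_{-t}.$$
Since $d\alpha$ is invariant,
$$d\varphi_{-t}U=J_t^{-1}\,U\circ\varphi_{-t},\qquad d\varphi_{-t}Z=J_t\,Z\circ\varphi_{-t}.\tag{1}$$
Hence there is $\kappa>0$ such that, for $0\le\tau\le t$ and $F\in C^1$,
$$\|d\varphi_{-\tau}\|\le CJ_\tau\le C'e^{-\kappa(t-\tau)}J_t,\qquad |dF_t|\le C_FJ_t.\tag{2}$$

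For real Hölder $F$, continuous $\beta\ge0$ with $\beta\not\equiv0$, and $a>0$, we have for $t\geq0$
$$\int_M(\beta\circ\varphi_{-t})e^{F_t}dm\asymp e^{t\Pr(F-r)},\qquad \sup_x\int_{-a}^ae^{F_t(\eta_yx)}dy\le Ce^{t\Pr(F-r)}.\tag{3}$$
To see this, let $\nu$ be the equilibrium state of $F-r$, which has full support. On a small Bowen ball $B$ of length $t$, the volume lemma and the Gibbs property [BR, FH] give $\int_Be^{F_t\circ\varphi_t}dm\asymp e^{t\Pr(F-r)}\nu(B)$. Summing over a maximal separated set gives the first estimate. The second follows by thickening the stable arc by local weak-unstable discs, on which $F_t$ varies by $O(1)$.

Let $\operatorname{dist}_t$ be the distance obtained by multiplying the length element by $J_t$. By (2), the maps $\varphi_{-t}$ and $F_t$, for $F\in C^1$, are Lipschitz on $(M,\operatorname{dist}_t)$ uniformly in $t\ge0$.

**Lemma 2.1.** For $0<\theta\le1$ and $t\ge0$,
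$$\|J_t^{-\theta}b\|_{C^\theta}\le C\|b\|_{C^\theta(\operatorname{dist}_t)}.$$
For $\theta=1$ these are Lipschitz norms.

*Proof.* By (2), $J_t^{-1}$ is uniformly bounded and Lipschitz, so $J_t^{-\theta}$ is bounded in $C^\theta$. It remains to bound $J_t(x)^{-\theta}|b(x)-b(x')|$ by $C\delta^\theta\|b\|_{C^\theta(\operatorname{dist}_t)}$, where $\delta=\operatorname{dist}(x,x')$.

If $\delta\le c/J_t(x)$ with $c$ small, then $J_t\le2J_t(x)$ along the segment from $x$ to $x'$. Thus $\operatorname{dist}_t(x,x')\le2J_t(x)\delta$, which suffices. Otherwise $J_t(x)^{-\theta}\le(\delta/c)^\theta$, and we use $\sup|b|$. ∎

**Lemma 2.2.** We have $a_V\in C^{1-}$ and $a_r=\operatorname{div}U$. Moreover, on $C^1$,
$$DL_t=J_t^{-1}L_tD.\tag{4}$$

*Proof.* We have
$$a_V=-\int_0^\infty J_t^{-1}(UV)\circ\varphi_{-t}\,dt.\tag{5}$$
For $\theta<1$, apply Lemma 2.1 to $b=J_t^{\theta-1}(UV)\circ\varphi_{-t}$. It bounds the $C^\theta$ norm of the integrand by $Ce^{-\kappa(1-\theta)t}$, so $a_V\in C^{1-}$.

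By (1) and (5), $U(V_t)=-a_V+J_t^{-1}a_V\circ\varphi_{-t}$. This gives (4).

Finally, $\varphi_{-t}$ preserves $m$ and sends $J_tU$ to $U$. Hence $\operatorname{div}U+U(r_t)=J_t^{-1}(\operatorname{div}U)\circ\varphi_{-t}$. Letting $t\to\infty$ gives $\operatorname{div}U=a_r$. ∎

## 3. Proof of Theorem 1(a)

Fix $0<s<1$. For continuous $h$ and $q\in\{s,1\}$, define
$$\Phi_h(x,g)=\int h(\eta_yx)g(y)\,dy,$$
$$|h|_q=\sup\big\{|\Phi_h(x,g)|:\ x\in M,\ \operatorname{supp}g\subset[-1,1],\ \|g\|_{C^q(\mathbb R)}\le1\big\}.$$
Any other fixed support interval gives an equivalent norm. Let $\mathcal B$ be the completion of $C^1(M)$ for
$$\|h\|=|h|_s+|Dh|_s .$$
If $g$ is a smooth bump function of integral one, then
$$\langle h,f\rangle=\int_M\int g(y)(hf)(\eta_yx)j_y(x)\,dy\,dm(x).$$
Thus $|\langle h,f\rangle|\le C|h|_s\|f\|_{C^s}$, and there is a continuous map $\mathcal B\to\mathcal E_s$ extending the inclusion of $C^1$.

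**Lemma 3.1.** For $t\ge0$,
$$\|L_th\|\le Ce^{tp_s}\|h\|+Ce^{tp_0}|h|_1 .$$

*Proof.* Let $F\in C^1$ be real. Fix $x$ and a test function $g$ for $|\cdot|_s$. Put $x'=\varphi_{-t}x$, and define the change of parameter $y(z)$ by $\varphi_{-t}\eta_{y(z)}x=\eta_zx'$, $y(0)=0$. Set
$$w(z)=e^{F_t(\eta_{y(z)}x)}y'(z),\qquad G(z)=g(y(z)).$$
By (1) and (2), $y'(z)\asymp J_t^{-1}(\eta_{y(z)}x)\le C$, and the derivatives of $\log y'$ and $\log w$ are uniformly bounded.

Take a smooth partition of unity $\chi_k(z)=\chi(z-k)$, $k\in\mathbb Z$, with $\operatorname{supp}\chi\subset[-1,1]$. Then
$$\Phi_{e^{F_t}h\circ\varphi_{-t}}(x,g)=\sum_k\Phi_h\big(x',\chi_kw\,(G-G(k))\big)+\sum_kG(k)\,\Phi_h(x',\chi_kw),$$
where we sum over those $k$ for which $[k-1,k+1]$ meets $\operatorname{supp}G$. The test functions satisfy
$$\|\chi_kw\,(G-G(k))\|_{C^s}\le Cw(k)y'(k)^s,\qquad\|\chi_kw\|_{C^1}\le Cw(k).$$
The map $y$ sends all these intervals into a fixed interval $[-a,a]$. So for $\sigma\in\{0,s\}$, estimate (3) gives
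$$\sum_kw(k)y'(k)^\sigma\le C\int_{-a}^a(e^{F_t}J_t^{-\sigma})(\eta_yx)\,dy\le Ce^{t\Pr(F-(1+\sigma)r)}.$$
Therefore
$$|e^{F_t}h\circ\varphi_{-t}|_s\le Ce^{t\Pr(F-(1+s)r)}|h|_s+Ce^{t\Pr(F-r)}|h|_1 .$$
Taking $F=V$ bounds $|L_th|_s$. Taking $F=V-r$ and using (4) gives $|DL_th|_s\le Ce^{tp_1}|Dh|_s$. Since $p_1<p_s$, the lemma follows. ∎

**Lemma 3.2.** A sequence $h_n\in C^1$ with $|h_n|_s+|Xh_n|_s+|Dh_n|_s$ bounded has a subsequence that is Cauchy for $|\cdot|_1$.

*Proof.* For a unit vector $v\in T_xM$, write $d\eta_y(x)v=c_1(y)U+c_2(y)X+c_3(y)S$. The variational equation of $\eta_y$ has $C^s$ coefficients, and the frame is $C^{1+s}$. Hence the $c_i$ are bounded in $C^{1+s}$ on compact intervals, uniformly in $x$ and $v$. For $g\in C_c^\infty(\mathbb R)$, integration by parts gives
$$d_x\Phi_h(x,g)v=\Phi_{Dh-a_Vh}(x,c_1g)+\Phi_{Xh}(x,c_2g)-\Phi_h\big(x,(c_3g)'\big).$$
So for each such $g$, the functions $\Phi_{h_n}(\cdot,g)$ are uniformly bounded and uniformly Lipschitz.

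The test functions defining $|\cdot|_1$ can be covered by finitely many arbitrarily small $C^s$ balls, with smooth centres supported in $[-2,2]$. The Arzelà–Ascoli theorem and a diagonal argument finish the proof. ∎

By Lemma 3.1, $L_t$ extends to a strongly continuous semigroup on $\mathcal B$. Fix $\sigma>p_s$ and $\psi\in C_c^\infty(0,1)$ with integral one. Put
$$K_0(\lambda)=\int\psi(t)e^{-\lambda t}L_t\,dt,\qquad K(\lambda)=e^{-\lambda T}L_TK_0(\lambda).$$
If $T$ is large, Lemma 3.1 gives, throughout $\operatorname{Re}\lambda>\sigma$,
$$\|K(\lambda)h\|\le\tfrac12\|h\|+C|K_0(\lambda)h|_1 .$$
For $h\in C^1$ we have $PK_0h=-\int(\psi e^{-\lambda t})'L_th\,dt$. Hence $|XK_0h|_s\le C_\lambda\|h\|$, and Lemma 3.2 shows that $h\mapsto|K_0h|_1$ is a compact seminorm on $\mathcal B$. The inequality
$$\|h\|\le2\|(1-K(\lambda))h\|+2C|K_0(\lambda)h|_1$$
then shows that $1-K(\lambda)$ is semi-Fredholm. It is invertible for large $\operatorname{Re}\lambda$, so it has index zero throughout the half-plane. By the analytic Fredholm theorem, its inverse is meromorphic with poles of finite rank.

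For large $\operatorname{Re}\lambda$ we have $R(\lambda)=-\int_0^\infty e^{-\lambda t}L_t\,dt$, and so
$$R(\lambda)(1-K(\lambda))=-\int_0^{T+1}\Big(\int_{t-T}^\infty\psi\Big)e^{-\lambda t}L_t\,dt .$$
The right side is entire. Since $\sigma>p_s$ was arbitrary, this proves the continuation.

For smooth $h,f$ and large $\operatorname{Re}\lambda$, identity (4) gives
$$\langle R(\lambda)h,D^*f\rangle=-\int_0^\infty e^{-\lambda t}\langle J_t^{-1}L_tDh,f\rangle\,dt .$$
By (3), the pairing in the integrand is $O(e^{tp_1})$. The right side is therefore holomorphic in $\operatorname{Re}\lambda>p_1$. The left side is meromorphic there, because $D^*f\in C^{1-}$ and $p_s\downarrow p_1$ as $s\uparrow1$. Taking residues gives $Du=0$ for every $u\in\mathrm{Res}_V(\lambda)$. ∎

## 4. Proof of Theorem 1(b) and (c)

Let $E_u^*$ be the annihilator of $E_u\oplus\mathbb RX$. For smooth $V$, a generalized resonant state satisfies $\operatorname{WF}(u)\subset E_u^*$ and $(P-\lambda)^ku=0$ for some $k$ ([FS]; see [FG, §3.2]).

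Suppose $0\neq u\in\mathcal E_s$. The span of the $L_tu$, $t\in\mathbb R$, is a finite-dimensional $P$-invariant subspace of $\mathcal E_s$. We may therefore assume $L_tu=e^{\lambda t}u$.

**Step 1: restriction to stable leaves.** Define mollifications $u_\varepsilon$ using a partition of unity and convolution in small charts. We claim that for $g\in C_c^\infty(\mathbb R)$, the functions $\Phi_{u_\varepsilon}(\cdot,g)$ converge uniformly.

In each chart, the localised Fourier transform of $u$ is polynomially bounded. It decays rapidly outside a cone on which $|\xi(S)|\ge c|\xi|$. Inside that cone, the localised integrals $\int e^{i\xi\cdot\eta_yx}g(y)\,dy$ decay rapidly by nonstationary phase, uniformly in $x$. Fourier inversion and dominated convergence prove the claim. Call the continuous limit $\Phi_u(\cdot,g)$.

For $k\in C^1(M)$, set
$$A_gk(z)=\int g(y)\,k(\eta_{-y}z)\,j_{-y}(z)\,dy\in C^{1-}.$$
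Changing variables for $u_\varepsilon$ and passing to the limit gives
$$\langle u,A_gk\rangle=\int_M\Phi_u(x,g)k(x)\,dm(x).$$
As $g$ runs through an approximate identity, $A_gk\to k$ in $C^s$. So $\Phi_u(\cdot,g)\not\equiv0$ for some $g$. After multiplying $g$ by a complex constant, there is a smooth $\beta\ge0$, $\beta\not\equiv0$, with $\operatorname{Re}\Phi_u(\cdot,g)\ge1$ on $\operatorname{supp}\beta$.

**Step 2: a lower bound.** Fix $s<\theta<1$. Put $F=V-\theta r$ and $k_t=\beta e^{F_t\circ\varphi_t}$. By (3),
$$|\langle u,A_gk_t\rangle|\ge\int k_t\,dm\ge ce^{tp_\theta}.\tag{6}$$

**Step 3: an upper bound.** The eigenvalue equation gives
$$\langle u,f\rangle=e^{\lambda t}\langle u,e^{-V_t}f\circ\varphi_{-t}\rangle.\tag{7}$$
For $f=A_gk_t$, the test function on the right is $J_t^{-\theta}b_t$. Here, with $z=\varphi_{-t}x$,
$$b_t(x)=\int g(y)\beta(\eta_{-y}z)j_{-y}(z)e^{W(x,y)}dy,$$
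$$W(x,y)=\int_0^t\big[F(\varphi_\tau\eta_{-y}z)-F(\varphi_\tau z)\big]d\tau .$$
The function $W$ is uniformly bounded, because $z$ and $\eta_{-y}z$ lie on a stable arc of bounded length.

We claim $|d_xW|\le CJ_t(x)$. The second term of $W$ is $F_t(x)$, which is covered by (2). For the first term, differentiate along a unit vector $v$.

- If $v\in E_s$, then $d(\eta_{-y}\varphi_{-t})v$ is a stable vector of size $O(J_t(x))$. It is contracted exponentially by $d\varphi_\tau$, so the integral is $O(J_t(x))$.
- If $v\in E_u\oplus\mathbb RX$, then $d(\eta_{-y}\varphi_{-t})v=O(1)$. Bounded distortion along the stable arc gives $\|d\varphi_\tau(\eta_{-y}z)\|\le CJ_\tau(\varphi_\tau z)\le Ce^{-\kappa(t-\tau)}J_t(x)$. The integral is again $O(J_t(x))$.

Thus $b_t$ is uniformly bounded in $C^\theta(\operatorname{dist}_t)$. Lemma 2.1 and (7) give $|\langle u,A_gk_t\rangle|\le Ce^{t\operatorname{Re}\lambda}$. Comparison with (6) yields $\operatorname{Re}\lambda\ge p_\theta$. Letting $\theta\downarrow s$ proves (b).

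**Proof of (c).** Let $\nu$ be the equilibrium state of $V-2r$, with entropy $h_\nu$. Then
$$\Pr(V-2r)=h_\nu+\int(V-r)\,d\nu-\int r\,d\nu\le\Pr(V-r)-\mu_{\min}.$$
Equality forces $\nu$ to be the equilibrium state of $V-r$ as well. Then $r$ is cohomologous to a constant [FH], so the normalised contact volume has maximal entropy. By Foulon's theorem [F], the flow is then, up to finite covers, conjugate to a geodesic flow of constant curvature. ∎

## 5. Proof of Theorem 2

Let $\Theta=i_Ud\alpha$, so that $\Theta(Z)=1$ and $\varphi_{-t}^*\Theta=J_t\Theta$. We treat both parts together, with the following notation.

| Case | $V$ | Space $E$ | $D^*$ | $\iota u$ | $\ell$ |
|---|---|---|---|---|---|
| A | $0$ | $\mathcal E_s$ | $-U-\operatorname{div}U$ | $u$ | $1$ |
| B | $r$ | $H^{-1}$ | $-U$ | $u\Theta$ | $2$ |

Let $I=\{u\in E:\langle u,D^*f\rangle=0\text{ for all }f\in C^\infty\}$, a weak-* closed subspace.

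The map $\iota$ is injective, takes values in forms of class $H^{-3}$, and satisfies $\iota L_t=\varphi_{-t}^*\iota$. It therefore intertwines $P$ with the smooth operator $\mathbf P=-\mathcal L_X$ on zero-forms or one-forms. Put
$$\mathcal W=\{w\in H^{-3}:\operatorname{WF}(w)\subset E_u^*\}.$$

The group $L_t$ on $E$ is the transpose of a strongly continuous group. Fix $b>a>0$ such that $L_t$ on $E$ and $e^{t\mathbf P}$ on $L^2$ both have norm $O(e^{a|t|})$.

### 5.1. Wavefront sets of invariant distributions

Let $\mathcal A$ be the algebra of $f\in C^{\ell-}$ such that $U^kf$ exists and is continuous for every $k$.

**Lemma 5.1.** The operators $U$ and $D^*$ preserve $\mathcal A$. Moreover, $\langle u,D^*f\rangle=0$ for all $u\in I$ and $f\in\mathcal A$.

*Proof.* Let $f\in\mathcal A$. For any $N$, there is a finite difference
$$f^\delta=\delta^{-1}\sum_{i=0}^Nc_i\,f\circ e^{i\delta U},\qquad\|f^\delta-Uf\|_\infty=O(\delta^N),$$
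where $i$ is an integer index and $e^{\sigma U}$ denotes the flow of $U$. Since this flow is $C^{2-}$, we have $\|f^\delta\|_{C^\gamma}=O(\delta^{-1})$ for $\gamma<\ell$. Given $\gamma'<\gamma$, interpolation shows that $f^\delta-f^{\delta/2}$ is summable in $C^{\gamma'}$ over dyadic $\delta$, provided $N$ is large. Hence $Uf\in\mathcal A$.

In case A we also need $\operatorname{div}U\in\mathcal A$. By (1) and induction, $U^k(r_t)$ is bounded uniformly in $t\ge0$ for each $k\ge1$. So formula (5) for $a_r=\operatorname{div}U$ can be differentiated along $U$ any number of times.

For the last assertion, localise $f$ to a chart and let $f_\varepsilon=\rho_\varepsilon*f$ be a standard mollification. It suffices to show that the commutator $e_\varepsilon[f]=Uf_\varepsilon-(Uf)_\varepsilon$ tends to zero in $C^s$ in case A, and in $C^1$ in case B. Its kernel is
$$\nabla\rho_\varepsilon(x-y)\cdot(U(x)-U(y))+\rho_\varepsilon(x-y)(\nabla\cdot U)(y).$$
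This kernel is supported in $|x-y|\le\varepsilon$ and has integral zero in $y$. It is $O(\varepsilon^{-3})$, and its $x$-gradient is $O(\varepsilon^{-4})$. For $f\in C^\theta$ with $\theta<1$, we get
$$|e_\varepsilon[f]|\le C\varepsilon^\theta,\qquad|\nabla e_\varepsilon[f]|\le C\varepsilon^{\theta-1}.$$
Choosing $\theta>s$ settles case A. In case B,
$$\partial_ke_\varepsilon[f]=e_\varepsilon[\partial_kf]+\partial_kU\cdot(\nabla f)_\varepsilon-(\partial_kU\cdot\nabla f)_\varepsilon ,$$
which tends to zero uniformly. ∎

By (4), $L_t^*D^*f=D^*L_t^*(J_t^{-1}f)$. For smooth $f$, the function $L_t^*(J_t^{-1}f)$ lies in $\mathcal A$. Hence $L_tI=I$ for all $t\in\mathbb R$.

Suppose $\psi$ is holomorphic near the strip $|\operatorname{Re}\lambda|\le b$ and rapidly decreasing in it. Define
$$k_\psi(t)=\frac1{2\pi i}\int_{\operatorname{Re}\lambda=\sigma}\psi(\lambda)e^{-\lambda t}d\lambda,\qquad\psi(P)=\int_{\mathbb R}k_\psi(t)L_t\,dt .$$
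The first integral does not depend on $\sigma\in[-b,b]$, so $k_\psi$ and all its derivatives are $O(e^{-b|t|})$. The second integral converges in the weak-* sense and preserves $I$. This calculus is multiplicative, and $P\psi(P)=(\lambda\psi)(P)$.

**Lemma 5.2.** If $u\in I$, then $\iota\psi(P)u\in\mathcal W$.

*Proof.* Let $w=\psi(P)u\in I$. All the forms $\mathbf P^k\iota w$ lie in $H^{-3}$. Elliptic regularity gives $\operatorname{WF}(\iota w)\subset\{\xi(X)=0\}$.

In a chart, take a linear function $\phi$ and $f\in\mathcal A$ supported where $U\phi\ne0$. Apply Lemma 5.1 to $fe^{i\tau\phi}/U\phi$. This gives
$$\langle w,fe^{i\tau\phi}\rangle=\frac1{i\tau}\big\langle w,D^*(f/U\phi)\,e^{i\tau\phi}\big\rangle.$$
The new amplitude is again in $\mathcal A$. Iterating gives $O(\tau^{-\infty})$, locally uniformly in $d\phi$. Since the coefficients of $\Theta$ lie locally in $\mathcal A$, we obtain $\operatorname{WF}(\iota w)\subset\{\xi(U)=0\}$. ∎

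### 5.2. Growth of the resolvent in a strip

We use the following results of Dyatlov–Zworski [DZ1, Propositions 3.1–3.4], with the absorbing operator chosen of finite rank as in [JZ, §2.5].

**(R1)** There is an anisotropic Sobolev space $\mathcal H$ with $\mathcal W\subset\mathcal H\subset\mathcal D'$ such that, for $\operatorname{Re}\lambda>-b-4$, the operator $\mathbf P-\lambda$ on its maximal domain is Fredholm of index zero. Its inverse $\mathbf R(\lambda)$ is the meromorphic continuation of the $L^2$ resolvent. In particular, generalized eigenvectors in $\mathcal W$ are generalized resonant states. The constant $b$ may be taken arbitrarily large.

**(R2)** For small $\hbar>0$, give $\mathcal H$ its equivalent semiclassical norm $\|\cdot\|_\hbar$. There is a smooth spectral cutoff $Q=\chi(\hbar^2\Delta)$ of rank $O(\hbar^{-3})$, uniformly bounded on $L^2$ and on $\mathcal H$, such that
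$$\widetilde{\mathbf R}(\lambda)=(\mathbf P-\hbar^{-1}Q-\lambda)^{-1}$$
exists and has norm $O(1)$ for $|\operatorname{Re}\lambda|\le b+3$ and $|\operatorname{Im}\lambda|\le\hbar^{-1/2}$.

The norm $\|\cdot\|_\hbar$ is defined by a semiclassical pseudodifferential weight of finite order, which we take to have order below $-3$ near $E_u^*$. Hence, for fixed $w\in\mathcal W$ and a fixed smooth test section $g$, both $\|w\|_\hbar$ and the dual norm of $g$ are $O(\hbar^{-C})$.

**Lemma 5.3.** There is a Blaschke product $B$ on $\Sigma=\{|\operatorname{Re}\lambda|<b+1\}$ whose zeros are the poles of $\mathbf R$ in $\Sigma$, with the same orders. For $w\in\mathcal W$ and smooth $g$, the holomorphic function $\Psi(\lambda)=B(\lambda)\langle\mathbf R(\lambda)w,g\rangle$ satisfies
$$|\Psi(\lambda)|\le\exp\big(C(1+|\lambda|)^7\big),\qquad|\operatorname{Re}\lambda|\le b.$$

*Proof.* For $T\in\mathbb R$, take $\hbar=(|T|+C_0)^{-2}$ with $C_0$ large. Work on the rectangle $|\operatorname{Re}\lambda|<b+3$, $|\operatorname{Im}\lambda-T|<3$. Set
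$$\mathbf K=\hbar^{-1}Q\widetilde{\mathbf R},\qquad d(\lambda)=\det(1+\mathbf K(\lambda)).$$
Then $\mathbf R=\widetilde{\mathbf R}(1+\mathbf K)^{-1}$. Both $d$ and $d\,(1+\mathbf K)^{-1}$ are holomorphic and bounded by $(1+\|\mathbf K\|)^{\operatorname{rank}Q}$. With $N=C(1+|T|)^7$, it follows that
$$|d|\le e^N,\qquad|d\,\langle\mathbf Rw,g\rangle|\le e^N .$$
At $\lambda_T=b+iT$ we have $(1+\mathbf K)^{-1}=1-\hbar^{-1}Q\mathbf R(\lambda_T)$. Compute the determinant of this operator on $\operatorname{Ran}Q$, using the $L^2$ bound on $\mathbf R(\lambda_T)$. This gives $|d(\lambda_T)|\ge e^{-N}$.

Jensen's formula, after a conformal map to the disc, shows that $d$ has $O(N)$ zeros in $\Sigma\cap\{|\operatorname{Im}\lambda-T|\le1\}$. Thus the number of poles of $\mathbf R$ in $\Sigma$ grows at most polynomially. A conformal map from $\Sigma$ to the disc sends $\lambda$ within $O(e^{-c|\operatorname{Im}\lambda|})$ of the boundary. The Blaschke condition therefore holds.

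Let $\varpi_\lambda$ be harmonic measure for the rectangle $|\operatorname{Re}\lambda|<b+\frac12$, $|\operatorname{Im}\lambda-T|<1$. On its boundary, $\log|\Psi|\le N-\log|d|$, and the right side is nonnegative. For $|\operatorname{Re}\lambda|\le b$ and $\operatorname{Im}\lambda=T$, subharmonicity and Harnack's inequality give
$$\log|\Psi(\lambda)|\le C\int(N-\log|d|)\,d\varpi_{\lambda_T}\le C\big(N-\log|d(\lambda_T)|\big)\le2CN .\qquad∎$$

### 5.3. Approximation by generalized eigenvectors

Let $u\in I$. Put $\Gamma(\lambda)=e^{\varepsilon\lambda^2}$ with $\varepsilon>0$, and $w=\Gamma(P)u$. Define
$$w_\lambda=-\int_0^\infty e^{-\lambda t}L_tw\,dt\quad(\operatorname{Re}\lambda=b),\qquad w_\lambda=\int_{-\infty}^0e^{-\lambda t}L_tw\,dt\quad(\operatorname{Re}\lambda=-b).$$
On both lines, $w_\lambda$ is bounded in $E$, solves $(P-\lambda)w_\lambda=w$, and lies in $\Gamma(P)I$. By Lemma 5.2, $\iota w_\lambda\in\mathcal W$. Thus (R1) gives
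$$\mathbf R(\lambda)\iota w=\iota w_\lambda$$
on both lines, away from poles. This is the key use of horocyclic invariance: it forces the continued forward resolvent to agree with the backward resolvent.

Consequently $\Psi=B\langle\mathbf R\iota w,g\rangle$ is bounded on $\operatorname{Re}\lambda=\pm b$. By Lemma 5.3 and the Phragmén–Lindelöf principle, it is bounded between these lines. The integrals of $\Gamma\Psi$ over the two lines are therefore equal. By Fubini's theorem, this says
$$-\int_0^\infty k_{\Gamma B}(t)\langle\iota L_tw,g\rangle\,dt=\int_{-\infty}^0k_{\Gamma B}(t)\langle\iota L_tw,g\rangle\,dt .$$
Since $g$ is arbitrary and $\iota$ is injective,
$$(\Gamma^2B)(P)u=0.\tag{8}$$

Let $B_n$ be the product $B$ with its first $n$ factors removed. Then $|B_n|\le1$ and $B_n\to1$ locally uniformly. Let $q_n$ be the monic polynomial whose zeros are the removed zeros, and set $u_n=(\Gamma^3B_n)(P)u$. The function $q_nB_n/B$ is holomorphic and of polynomial growth on $|\operatorname{Re}\lambda|\le b$. By (8),
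$$q_n(P)u_n=(\Gamma q_nB_n/B)(P)\,(\Gamma^2B)(P)u=0 .$$
So $u_n$ is a finite sum of generalized eigenvectors $v$ of $P$. Each $v$ is a polynomial in $P$ applied to $u_n$. Hence $v\in I$ and $\iota v\in\mathcal W$, so $\iota v$ is a generalized resonant state of $\mathbf P$.

Dominated convergence on the lines $\operatorname{Re}\lambda=\pm b$ gives
$$\sup_te^{b|t|}\,|k_{\Gamma^3B_n}(t)-k_{\Gamma^3}(t)|\to0 .$$
Therefore $u_n\to\Gamma^3(P)u$ in the norm of $E$.

As $\varepsilon\to0$, the functions $k_{\Gamma^3}$ form a Gaussian approximate identity. In case B, $L_t$ is strongly continuous, so $\Gamma^3(P)u\to u$ in $H^{-1}$. In case A the convergence is bounded and weak-* in $\mathcal E_s$. By compactness of $C^{s'}\subset C^s$, it holds in the norm of $\mathcal E_{s'}$ for $s<s'<1$.

### 5.4. Identification of the eigenvectors

**Case A.** The vectors $v$ are generalized resonant states of $-X$ lying in $\mathcal E_s$. By Theorem 1(b), their resonances satisfy $\operatorname{Re}\lambda\ge p_s>\Pr(-2r)$. This proves the "only if" direction of (A). The other direction follows from Theorem 1(a) and the continuity of $U:\mathcal E_s\to\mathcal D'$.

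**Case B.** First, every eigenvalue of $P$ on $H^{-1}$ has positive real part. Indeed, if $L_tv=e^{\lambda t}v$ and $f$ is smooth, then as in (7),
$$e^{-\lambda t}\langle v,f\rangle=\langle v,J_t^{-1}f\circ\varphi_{-t}\rangle .$$
The test functions on the right are uniformly Lipschitz by Lemma 2.1, and tend uniformly to zero as $t\to\infty$. They therefore tend weakly to zero in $H^1$. If $v\ne0$, this forces $\operatorname{Re}\lambda>0$.

Next, let $\operatorname{Re}\lambda>0$, and note that $p_1=0$ here. A smooth one-form $h$ splits as $h=h(Z)\Theta+h'$ with $h'(Z)=0$. By (1), $\varphi_{-t}^*h'$ is bounded for $t\ge0$, so $h'$ contributes no pole at $\lambda$. Thus the residue of $\mathbf Rh$ is $\iota$ applied to the residue of $R(h(Z))$. The functions $h(Z)$ are dense in $C^1$, and the residue of $R$ is continuous on $C^1$ and has finite rank. It follows that $\iota$ maps $\mathrm{Res}_r(\lambda)$ onto the space of generalized resonant one-forms at $\lambda$. Its inverse is contraction with $Z$.

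Hence the vectors $v$ of §5.3 lie in the spaces $\mathrm{Res}_r(\lambda)$ with $\operatorname{Re}\lambda>0$. This proves that $\mathcal I$ is contained in the stated closure.

For the opposite inclusion, we use Dyatlov's regularity threshold [D], with Sobolev orders $m_u=-1$ and $m_s=1$. It places the generalized resonant one-forms at $\lambda$ in $H^{-1}$ whenever
$$\|d\varphi_t(x)^{-1}\|\,\|d\varphi_t(x)|_{E_s}\|\quad\text{and}\quad\|d\varphi_t(x)^{-1}\|\,\|d\varphi_t(x)^{-1}|_{E_u}\|$$
are uniformly $O(e^{(\operatorname{Re}\lambda-\delta)t})$ for some $\delta>0$. Both quantities are bounded by (1). So $\mathrm{Res}_r(\lambda)\subset H^{-1}$ for $\operatorname{Re}\lambda>0$, and Theorem 1(a) gives $\mathrm{Res}_r(\lambda)\subset\mathcal I$.

Finally, the order of $\zeta$ at $\lambda$ is $m_1-m_0-m_2$, where $m_k$ is the dimension of the space of generalized resonant $k$-forms killed by $i_X$ ([DZ1]; [DZ2, §3]). Pullback by the flow is uniformly bounded on functions and on multiples of $d\alpha$. Hence $m_0=m_2=0$ for $\operatorname{Re}\lambda>0$. Since $i_X\Theta=0$, we have $m_1=\dim\mathrm{Res}_r(\lambda)$. ∎

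## 6. Proof of Theorem 3

**Lemma 6.1.** For every $f\in C^\infty(M)$,
$$\|Xf\|_{L^2}\le2\|Z^*Uf\|_{L^2}.$$

*Proof.* It suffices to treat real $f$. For smooth $f$ and $k$, put $q(f,k)=\int(Uf)(Zk)\,dm$. Since $d\alpha(U,Z)=1$, Stokes' theorem gives
$$q(f,k)-q(k,f)=\int\alpha\wedge df\wedge dk=\int f\,Xk\,dm .$$
By (1), $q$ is invariant under the flow, so $q(Xf,f)+q(f,Xf)=0$. Taking $k=Xf$ yields
$$\|Xf\|_{L^2}^2=-2q(f,Xf)=-2\langle Z^*Uf,Xf\rangle .$$
The Cauchy–Schwarz inequality finishes the proof. ∎

Let $\mathcal C$ be the closure of $U(C^\infty)$ in $H^1$. Its annihilator is $\mathcal I$, so we must show that $\mathcal C$ has infinite codimension.

If $g=Uf$, then $(X+r)g=UXf$. Lemma 6.1 therefore gives
$$|\langle(X+r)g,k\rangle|\le2\|Z^*g\|_{L^2}\|U^*k\|_{L^2}\qquad(k\in C^\infty).\tag{9}$$
By continuity, (9) holds for every $g\in\mathcal C$.

We claim that every nonempty open set supports smooth functions $g,k$ violating (9). Choose Darboux coordinates centred in that set, with $\alpha=dz+x\,dy$. Then $X=\partial_z$, and $\ker\alpha$ is spanned by
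$$e_1=\partial_x,\qquad e_2=\partial_y-x\partial_z .$$
Linear symplectic maps of the $(x,y)$-plane lift to maps preserving $\alpha$ and the origin. We may therefore assume $U=e_1$ and $Z=e_2$ at the origin.

Choose $g\in C_c^\infty(\mathbb R^3)$ and $k_0\in C_c^\infty(\mathbb R^2)$ with $\int\partial_zg\;k_0(y,z)\,dx\,dy\,dz\ne0$. Put $k=\chi(x/L)k_0(y,z)$, where $\chi\in C_c^\infty(\mathbb R)$ equals one near zero. For large $L$, the pairing $\langle\partial_zg,k\rangle$ is a nonzero constant, while $\|e_1k\|_{L^2}=O(L^{-1/2})$. Fix $L$ so large that
$$|\langle\partial_zg,k\rangle|>2\|e_2g\|_{L^2}\|e_1k\|_{L^2}.$$

Now rescale by $g_\delta=g(x/\delta,y/\delta,z/\delta^2)$, and likewise for $k_\delta$. The fields $U$ and $Z$ are combinations of $e_1,e_2$ with $C^1$ coefficients. So, as $\delta\to0$,
$$\langle(X+r)g_\delta,k_\delta\rangle=\delta^2\big(\langle\partial_zg,k\rangle+o(1)\big),$$
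$$\|Z^*g_\delta\|_{L^2}=\delta\big(\|e_2g\|_{L^2}+o(1)\big),\qquad\|U^*k_\delta\|_{L^2}=\delta\big(\|e_1k\|_{L^2}+o(1)\big).$$
This proves the claim.

Take such pairs $(g_n,k_n)$ in infinitely many disjoint open sets. Normalise them so that
$$\|Z^*g_n\|_{L^2}\le1,\qquad\|U^*k_n\|_{L^2}\le1,\qquad\langle(X+r)g_n,k_n\rangle>2 .$$
Any nontrivial finite combination $g=\sum c_ng_n$ violates (9) with $k=\sum\bar c_nk_n$. Thus the $g_n$ are linearly independent modulo $\mathcal C$, and $\dim\mathcal I=\infty$.

Each $\mathrm{Res}_r(\lambda)$ is finite-dimensional. Theorem 2(B) now gives infinitely many zeros of $\zeta$ in $\operatorname{Re}\lambda>0$. ∎

## References

- [AB] A. Adam, V. Baladi, *Horocycle averages on closed manifolds and transfer operators*, Tunisian J. Math. 4 (2022).
- [BT] V. Baladi, M. Tsujii, *Dynamical determinants and spectrum for hyperbolic diffeomorphisms*, Contemp. Math. 469 (2008).
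- [BR] R. Bowen, D. Ruelle, *The ergodic theory of Axiom A flows*, Invent. Math. 29 (1975).
- [CG] M. Cekić, C. Guillarmou, *First band of Ruelle resonances for contact Anosov flows in dimension 3*, arXiv:2011.05959.
- [CP] M. Cekić, G. Paternain, *Resonant forms at zero for dissipative Anosov flows*, arXiv:2211.06255.
- [D] S. Dyatlov, *Pollicott–Ruelle resolvent and Sobolev regularity*, arXiv:2108.06611.
- [DFG] S. Dyatlov, F. Faure, C. Guillarmou, *Power spectrum of the geodesic flow on hyperbolic manifolds*, Anal. PDE 8 (2015).
- [DZ1] S. Dyatlov, M. Zworski, *Dynamical zeta functions for Anosov flows via microlocal analysis*, Ann. Sci. ENS 49 (2016).
- [DZ2] S. Dyatlov, M. Zworski, *Ruelle zeta function at zero for surfaces*, Invent. Math. 210 (2017).
- [FG] F. Faure, C. Guillarmou, *Horocyclic invariance of Ruelle resonant states for contact Anosov flows in dimension 3*, arXiv:1705.07965.
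- [FS] F. Faure, J. Sjöstrand, *Upper bound on the density of Ruelle resonances for Anosov flows*, Comm. Math. Phys. 308 (2011).
- [FT1] F. Faure, M. Tsujii, *Band structure of the Ruelle spectrum of contact Anosov flows*, arXiv:1301.5525; see also arXiv:2102.11196.
- [FT2] F. Faure, M. Tsujii, *The semiclassical zeta function for geodesic flows on negatively curved manifolds*, Invent. Math. 208 (2017).
- [FH] T. Fisher, B. Hasselblatt, *Hyperbolic Flows*, EMS, 2019.
- [FF] L. Flaminio, G. Forni, *Invariant distributions and time averages for horocycle flows*, Duke Math. J. 119 (2003).
- [F] P. Foulon, *Entropy rigidity of Anosov flows in dimension three*, Ergodic Theory Dynam. Systems 21 (2001).
- [GL] S. Gouëzel, C. Liverani, *Banach spaces adapted to Anosov systems*, Ergodic Theory Dynam. Systems 26 (2006).
- [GK] V. Guillemin, D. Kazhdan, *Some inverse spectral results for negatively curved 2-manifolds*, Topology 19 (1980).
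- [HK] S. Hurder, A. Katok, *Differentiability, rigidity and Godbillon–Vey classes for Anosov flows*, Publ. Math. IHÉS 72 (1990).
- [JZ] L. Jin, M. Zworski, *A local trace formula for Anosov flows*, with appendices by F. Naud, arXiv:1411.6177.
- [LMM] R. de la Llave, J. Marco, R. Moriyón, *Canonical perturbation theory of Anosov systems and regularity results for the Livšic cohomology equation*, Ann. of Math. 123 (1986).
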